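# Electroweak phase transition and the triple Higgs coupling: optimal bounds for an arbitrary scalar spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loops of new scalars can make the electroweak phase transition strongly first order. How light the scalars must be, and how much they shift the triple Higgs coupling, has so far been estimated or scanned model by model. We answer these questions analytically for any number of unmixed scalars with arbitrary masses and positive portal couplings, using the resummed one-loop potential. The relative shift δ of the coupling is bounded from both sides by the critical temperature T_c and the discontinuity v_c. The extremal spectra are degenerate scalars without a bare mass, and infinitely heavy scalars. We also bound the lightest new mass in terms of δ. For the physical Higgs mass, v_c = T_c = 100 GeV requires δ ≥ 0.040, while δ ≥ 0.86 excludes a weak transition above 30 GeV. A strong transition with δ ≤ 0.05 needs a scalar lighter than 175 GeV, however many fields there are.

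## 1 Introduction

At the measured Higgs mass, the Standard Model (SM) cools through a smooth crossover [1]. Electroweak baryogenesis [2] needs a first order transition instead, in which the Higgs field jumps to a value v_c with ξ ≡ v_c/T_c ≳ 1. Laine [3] argued by power counting that this calls for an additional light scalar, whose loops cancel most of the Higgs self-coupling. For couplings like the top Yukawa coupling, he estimated its mass to be at most about m_top.

Larger couplings are now known to allow heavier scalars, with estimates ranging from 700 GeV [4] to 2 TeV [5]. Attention has therefore moved to the triple Higgs coupling. Its correlation with ξ was noticed for a dimension-six operator [6] and for two doublets [7], and Noble and Perelstein argued from scans that it is generic [8]. Later work covers O(N) singlets [9], other multiplets [10], and general parametrisations of one non-decoupling multiplet [11]. The shifts quoted are of order 10–100% [11], and 50–100% is a current benchmark [12].

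These results come from scans of spectra with few parameters. They do not say what a general spectrum can achieve, or whether a large shift ever guarantees a strong transition.

Here we derive three inequalities valid for every spectrum in the class defined below. Eq. (15) gives the smallest shift compatible with a given transition. Eq. (18) gives the largest one, and thereby a sufficient condition for a strong transition. Eq. (19) replaces the estimate of ref. [3] by a bound on the lightest mass, with no assumption on the size of the couplings or the number of fields. To our knowledge all three are new. They are exact statements about the resummed one-loop potential, and we make no non-perturbative claim.

## 2 Setting up the problem

Let h be the Higgs background, v = 246 GeV and u = h²/v². We add real scalars with multiplicities n_i. Their vacuum masses, and their field-dependent masses at temperature T, are

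$$m_i^2=M_i^2+\gamma_i,\qquad \bar m_i^2(u)=M_i^2+\Pi_i+\gamma_i u ,\tag{1}$$

where Π_i is the thermal mass. We assume

$$\gamma_i>0,\qquad m_i^2>0,\qquad \Pi_i\ge0,\qquad M_i^2+\Pi_i\ge0 .$$

The last condition says that the new fields do not condense. It permits M_i² < 0, as for the light stop of ref. [3].

With on-shell counterterms and Parwani resummation [13], the potential is

$$V(u)=V_{\rm SM}(u)+\sum_i n_i\,[\Omega_i(u)+F_T(\bar m_i^2)],\tag{2}$$

$$\Omega_i=\frac{1}{64\pi^2}\Big[\bar m_i^4\Big(\ln\frac{\bar m_i^2}{m_i^2}-\frac32\Big)+2m_i^2\bar m_i^2\Big],\qquad F_T(m^2)=T\!\int\!\frac{d^3k}{(2\pi)^3}\ln\big(1-e^{-\sqrt{k^2+m^2}/T}\big).$$

The form of V_SM will not matter until Sec. 8. At T = 0 it has a minimum at u = 1, with V_SM″ = A ≡ m_H²v²/4. Differentiation with respect to u gives

$$\Omega_i'=\frac{\gamma_i}{32\pi^2}\Big[\bar m_i^2\ln\frac{\bar m_i^2}{m_i^2}-\bar m_i^2+m_i^2\Big]\ge0,\qquad \Omega_i''=\frac{\gamma_i^2}{32\pi^2}\ln\frac{\bar m_i^2}{m_i^2}.\tag{3}$$

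The new fields shift the vacuum coupling d³V/dh³ at h = v. In units of 3m_H²/v, the shift is [7,9]

$$\delta=\sum_i\delta_i,\qquad \delta_i=\frac{n_i\gamma_i^3}{48\pi^2A\,m_i^2}.\tag{4}$$

Suppose now that V has a broken minimum at u = c, with 0 < c < 1. Define the average ⟨X⟩ = (2/c²)∫₀^c u X(u) du, and

$$a=-V_{\rm SM}'(c),\quad b=\langle V_{\rm SM}''\rangle,\quad a_i=n_i(\Omega_i+F_T)'\big|_{c},\quad b_i=-n_i\langle(\Omega_i+F_T)''\rangle .\tag{5}$$

Since V′(c) = 0, a partial integration yields

$$\sum_i a_i=a,\qquad b-\sum_i b_i=\frac{2}{c^2}\,[V(0)-V(c)].\tag{6}$$

At the critical temperature c = v_c²/v², and the second expression vanishes. The numbers a and b depend only on v_c, T_c and the SM. We split a_i and b_i into parts from Ω_i ("vac") and from F_T ("th").

## 3 Why is one multiplet not enough?

Eq. (6) imposes two conditions. The new fields must supply a curvature b, in order to create a barrier. They may only supply a slope a, since otherwise the symmetry would already be restored.

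Neither condition bounds δ by itself. For light fields with M = 0, the curvature scales as nγ^{3/2}, the slope as nγ, and δ as nγ². Increasing n at fixed curvature sends δ to zero, and only the slope condition prevents this. A general spectrum could moreover assign different tasks to different fields. We therefore need an inequality between a_i, b_i and δ_i which holds for every species and can be summed.

## 4 Reduction to fields without a bare mass

For y = m/T, let

$$Q(y)=\sum_{k\ge1}\frac{y}{k}K_1(ky),\qquad R(y)=-Q'(y)=y\sum_{k\ge1}K_0(ky).$$

The standard Bessel series for F_T gives ∂F_T/∂m² = T²Q/(4π²) and ∂²F_T/∂(m²)² = −R/(8π²y). We also need

$$\sigma(y)=\frac{Q}{y^2},\qquad H(y)=\frac1{y^4}\int_0^y z^2R(z)\,dz .\tag{7}$$

The function σ decreases from ∞ to 0. We first establish three properties of these functions.

**(i)** *The ratio R²/Q decreases, starting from 3/2 at y = 0.*

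Summing the integral representation of K₀ gives

$$R(y)=\int_0^\infty\frac{d\theta}{\cosh\theta}\,\frac{x}{e^x-1},\qquad x=y\cosh\theta .$$

The function x/(eˣ−1) is positive, decreasing and convex, and hence so is R. The area Q = ∫_y^∞ R then exceeds that of the triangle under the tangent at y, so Q ≥ R²/(2|R′|). This is equivalent to (R²/Q)′ ≤ 0. Finally, R(0) = π/2 and Q(0) = π²/6.

**(ii)** *H is an increasing, concave function of σ, vanishing as σ → 0.*

Put ψ(x) = 1/(4 sinh²(x/2)) and

$$G(y)=2Q+yR=\sum_{k\ge1}y^2K_2(ky)=\int_0^\infty dp\,p^2\,\psi\big(\sqrt{p^2+y^2}\big).$$

We have σ′ = −G/y³ and H′ = −(4y²H − yR)/y³. A partial integration shows that ∫₀¹G(y√t) dt = 2Q + 4y²H. Therefore

$$\mu(y)\equiv\frac{dH}{d\sigma}=\frac{4y^2H-yR}{2Q+yR}=\int_0^1\Big[\frac{G(y\sqrt t)}{G(y)}-1\Big]dt>0 .\tag{8}$$

Now ln ψ is decreasing and concave in ln x, since its derivative is −x coth(x/2). Also ln(p²+y²) is convex in (ln p, ln y). The integrand p³ψ of G, with measure d ln p, is thus log-concave in (ln p, ln y).

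By Prékopa's theorem [14], integrating a log-concave function over one variable gives a log-concave function of the others. So ln G is concave in ln y, and G(y√t)/G(y) increases with y for t < 1. Hence μ increases with y and decreases with σ, which is the concavity claimed. Both H and σ vanish as y → ∞.

**(iii)** *y²R²/Q < 6/5.*

The Cauchy–Schwarz inequality and K₀ < K₁ give R² ≤ Q y Σ_k kK₀(ky). Therefore

$$\frac{y^2R^2}{Q}\le\int_0^\infty\frac{d\theta}{\cosh^3\theta}\,x^3\psi(x)\le\frac\pi4\max_x x^3\psi(x)<\frac65 .$$

The maximum lies at x = 3 tanh(x/2) ≈ 2.58 and equals 1.524.

We now consider one species and drop its index. Define

$$f=\frac{\gamma}{\bar m^2(1)}\in(0,1],\qquad \bar\delta=\frac{n\gamma^3}{48\pi^2A\,\bar m^2(1)}\le\delta_i,\qquad y(u)=\frac{\bar m(u)}{T}.$$

The thermal slope S(u) = n dF_T/du satisfies

$$S=12A\bar\delta\,\sigma(y)\,\frac{1-f+fu}{f^2},\qquad -S'=6A\bar\delta\,\frac{R(y)}{f\,y}.\tag{9}$$

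Define Y(u) by S = 12Aδ̄ u σ(Y). For u ≤ 1 we have σ(Y) ≥ σ(y)/f², and in particular Y ≤ y. Property (i) then gives

$$\frac{R(y)}{f\,y}=\frac{R(y)}{\sqrt{Q(y)}}\,\frac{\sqrt{\sigma(y)}}{f}\le\frac{R(Y)}{\sqrt{Q(Y)}}\sqrt{\sigma(Y)}=\frac{R(Y)}{Y}.\tag{10}$$

Write Y = κ(u)√u, so that S = 12Aδ̄ Q(κ√u)/κ² and

$$S'=-6A\bar\delta\,\frac{R(Y)}{Y}+\frac{\partial S}{\partial\kappa}\,\kappa' .$$

Since ∂S/∂κ < 0, Eqs. (9) and (10) imply κ′ ≤ 0. Thus on 0 < u ≤ c, the slope S lies below the function obtained by freezing κ at κ(c). That function is the slope of a field with f = 1, and the two agree at u = c. Using b^th = (2/c²)∫₀^c [S(u) − S(c)] du and setting Y_c = Y(c), we obtain

$$a^{\rm th}=12A\bar\delta\,c\,\sigma(Y_c),\qquad b^{\rm th}\le24A\bar\delta\,H(Y_c).\tag{11}$$

Equality holds for f = 1. At a given δ̄ and slope, no field creates more thermal curvature than one whose mass comes entirely from the Higgs.

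## 5 How small can the shift be?

Choose any y > 0, now a free parameter, and let μ = μ(y). By property (ii), H lies below its tangent as a function of σ. Eq. (11) therefore gives

$$b^{\rm th}-\frac{2\mu}{c}\,a^{\rm th}\le24A\bar\delta\,[H(y)-\mu\,\sigma(y)],\tag{12}$$

where the bracket is non-negative.

For the vacuum part, Eq. (3) can be written as

$$-n\Omega''=\frac32A\bar\delta\sum_{k\ge1}\frac{f^{k-1}(1-u)^k}{k}-\epsilon,\qquad \epsilon=\frac{n\gamma^2}{32\pi^2}\ln\frac{\bar m^2(1)}{m^2}\ge0 .$$

We also have a^vac = nΩ′(1) − ∫_c^1 nΩ″ du, with Ω′(1) ≥ 0. It follows that

$$b^{\rm vac}-\frac{2\mu}{c}a^{\rm vac}\le\frac32A\bar\delta\sum_{k\ge1}\frac{f^{k-1}w_k}{k}-\epsilon\,w_0,\qquad w_k=\langle(1-u)^k\rangle-\frac{2\mu}{c}\int_c^1(1-u)^kdu .\tag{13}$$

The quantity w_k/(1−c)^k increases with k, because (1−u)/(1−c) exceeds one for u < c and is below one for u > c. So once one w_k is non-negative, all later ones are too. We require

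$$\mu(y)\le\frac{c}{2(1-c)},\qquad\text{or, if all }\Pi_i=0,\qquad \mu(y)\le\frac{c\,(6-8c+3c^2)}{4(1-c)^3}.\tag{14}$$

These conditions are w₀ ≥ 0 and w₂ ≥ 0, respectively.

In the first case, every w_k is non-negative. We may then drop ε, set f = 1, and replace δ̄ by δ_i in Eqs. (12) and (13). In the second case ε = 0, δ̄ = δ_i, and the k = 1 term is independent of f, so we may again set f = 1. The series then sums through Σ(1−u)^k/k = −ln u.

Adding Eqs. (12) and (13), summing over species and using Eq. (6), we reach the first result. *At T = T_c, every spectrum satisfies, for every y obeying Eq. (14),*

$$b-\frac{2\mu(y)}{c}\,a\;\le\;A\,\delta\;\mathcal D(y,c),\tag{15}$$

$$\mathcal D=24\,(H-\mu\sigma)+\frac32\Big(\frac12-\ln c\Big)-\frac{3\mu}{c}\,(1-c+c\ln c).$$

The bound is optimal. Take N degenerate scalars with M = Π = 0, the model of ref. [9], and choose y = m̄(c)/T_c. Then every step above is an equality. Whenever this y obeys the second condition in Eq. (14), that model has the smallest δ of all spectra with Π_i = 0 and the same v_c and T_c.

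There is also a weaker form with no free parameter. Property (i) gives √Q(z) ≤ √Q(y) + √(3/8)(y−z) for z < y. Inserting this into H = 2y⁻⁴∫₀^y z[Q(z) − Q(y)] dz yields H ≤ √(σ/6) + 1/16. Eq. (11), and Eq. (13) with μ = 0, then give

$$b^{\rm th}\le\sqrt{\frac{8A\bar\delta\,a^{\rm th}}{c}}+\frac32A\bar\delta,\qquad b^{\rm vac}\le\frac32A\bar\delta\Big(\frac12-\ln c\Big).\tag{16}$$

Since Ω_i′ ≥ 0, we have Σa_i^th ≤ a. Summing with the Cauchy–Schwarz inequality, we find

$$b\le\sqrt{\frac{8A\,\delta\,a}{c}}+\frac32A\,\delta\Big(\frac32-\ln c\Big).\tag{17}$$

If SM loops are neglected, then a = A(1−c) and b = A. For small δ, Eq. (17) becomes

$$v_c^2\le8\,\delta\,v^2\,[1+O(\delta\ln\delta)] .$$

The constant 8 cannot be lowered. For the degenerate model, y → 0 as δ → 0, and H → √(σ/6) in that limit.

## 6 When is a strong transition guaranteed?

The opposite bound is simpler. The function F_T is concave in m², so b_i^th ≥ 0. Applying ln x ≤ x − 1 to Eq. (3) gives

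$$-n_i\Omega_i''\ge\frac32A\,\delta_i\Big(1-u-\frac{\Pi_i}{\gamma_i}\Big).$$

Define η by ηδ = Σδ_iΠ_i/γ_i. Since ⟨u⟩ = 2c/3, Eq. (6) leads to the second result. *At any temperature, a broken minimum with V(c) ≤ V(0) satisfies*

$$c\;\ge\;\frac32(1-\eta)-\frac{b}{A\,\delta}.\tag{18}$$

When the right-hand side is positive, the global minimum cannot pass through the intermediate field values, and must jump across them. Without SM loops and thermal masses, Eq. (18) reads v_c²/v² ≥ 3/2 − 1/δ.

This bound is optimal as well. Send m_i → ∞ at fixed δ_i and Π_i/γ_i = η. The new potential tends to (Aδ/4)(u+η−1)³, which is the dimension-six model [6], and Eq. (18) becomes an equality at T_c.

Eq. (18) holds more widely than Eq. (15). The sign of γ_i was not used, so negative couplings are allowed, provided that δ > 0 and m̄_i² ≥ 0 for 0 ≤ u ≤ c.

The new scalars may also mix among themselves, through a positive mass matrix 𝓜 = M² + (u+η)Γ with Hermitian M² and Γ. The thermal part Tr F_T(𝓜) is concave in u, being the trace of a concave function. The fourth derivative of the vacuum part is

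$$-3\int\!\frac{d^4p}{(2\pi)^4}\,{\rm Tr}\big[(p^2+\mathcal M)^{-1/2}\,\Gamma\,(p^2+\mathcal M)^{-1/2}\big]^4\le0 .$$

Its second derivative therefore lies below the tangent at u + η = 1, which is (3/2)Aδ(u+η−1). That is all the derivation needs.

## 7 How light must the lightest scalar be?

We return to the assumptions of Sec. 2, and let m_L = min m_i. In Eq. (9), write 1/f = 1 + s, which splits −S′ into two terms.

For the first term, y(u) ≥ m_L√u/T and R/y is decreasing. Its total contribution to Σb_i is therefore at most 24Aδ H(ξm_L/v).

For the second term, Eq. (9) gives S ≥ 12Aδ̄σ(1−f)/f². Moreover 1 − f ≤ y²T²/m_L², since y²T² = m̄²(1)(1−f+fu). With property (iii),

$$\Big(\frac{sR}{y}\Big)^2=\frac{(1-f)^2}{f^2}\,\sigma\,\frac{R^2}{Q}\le\frac{S}{12A\bar\delta}\,\frac{6\,T^2}{5\,m_L^2}.$$

By the Cauchy–Schwarz inequality, the sum of the second terms is at most (T/m_L)(18Aδ S_tot/5)^{1/2}, where S_tot = ΣS_i. We average this using ⟨√S_tot⟩ ≤ ⟨S_tot⟩^{1/2}. Since S_tot decreases with u and Ω_i′ ≥ 0, at T_c we have

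$$\langle S_{\rm tot}\rangle\le\frac1c\int_0^cS_{\rm tot}\,du\le\frac{V_{\rm SM}(0)-V_{\rm SM}(c)}{c}=a+\frac{cb}{2}.$$

Adding the vacuum part from Eq. (16) gives the third result. *At T = T_c,*

$$b\le A\delta\Big[24\,H\Big(\frac{\xi\,m_L}{v}\Big)+\frac32\Big(\frac12-\ln c\Big)\Big]+\frac{T_c}{m_L}\sqrt{\frac{18}{5}A\,\delta\Big(a+\frac{cb}{2}\Big)} .\tag{19}$$

The right-hand side decreases with m_L. Hence this is an upper bound on m_L whenever b > (3/2)Aδ(1/2 − ln c). We do not claim that it is optimal.

## 8 Values for the physical Higgs mass

For V_SM we take the high-temperature form [15], which is adequate for ξ ≲ 2:

$$V_{\rm SM}=D(T^2-T_0^2)h^2-ETh^3+\tfrac14\lambda_Th^4 .$$

We include the Higgs tadpole in D and screen the longitudinal gauge bosons. No expansion is made for the new fields. With (m_H, m_top, m_W, m_Z) = (125, 173, 80.4, 91.2) GeV,

$$D=0.1998,\quad DT_0^2=4445\ {\rm GeV}^2,\quad E=0.0064,\quad \lambda_T=0.1316-0.0356\ln\frac{T}{100\ {\rm GeV}} .$$

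Writing λ = m_H²/(2v²) = 0.1291, Eq. (5) becomes

$$\frac bA=\frac{\lambda_T-2E/\xi}{\lambda},\qquad \frac aA=\frac{2D(T_0^2-T^2)+3ETv_c-\lambda_Tv_c^2}{\lambda v^2}.$$

All the values below follow from the standard small-y series. With L = ln(y/4π) + γ_E,

$$R=\frac\pi2+\frac{yL}{2}-\frac{\zeta(3)y^3}{16\pi^2}+\dots,\qquad H=\frac{\pi}{6y}+\frac{L-\frac14}{8}-\frac{\zeta(3)y^2}{96\pi^2}+\dots,$$

and Q = π²/6 − ∫₀^y R.

Consider first Eq. (15) at the threshold ξ = 1. Each y in the table obeys the first condition in Eq. (14), so arbitrary thermal masses are allowed.

| T_c (GeV) | c | a/A | b/A | y | μ | 𝒟 | δ at least |
|---|---|---|---|---|---|---|---|
| 80 | 0.106 | 0.712 | 0.982 | 0.22 | 0.0369 | 24.7 | 0.019 |
| 100 | 0.165 | 0.483 | 0.920 | 0.45 | 0.0799 | 11.1 | 0.040 |
| 120 | 0.238 | 0.206 | 0.870 | 0.80 | 0.155 | 5.74 | 0.10 |

For Π = 0, the middle entry is reached by about thirty fields of mass 110 GeV, and the first by about 250 lighter ones. The minimal shift thus falls as fields are added, contrary to the expectation in ref. [8].

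Next consider Eq. (18), with the thermal mass from Higgs loops alone, η = T²/(3v²). A broken phase with h ≤ T is impossible if

$$\frac32\,\delta\Big(1-\frac{T^2}{v^2}\Big)>\frac{\lambda_T-2E}{\lambda}.$$

The difference of the two sides is concave in T. For δ ≥ 0.86 it is positive at 30 GeV and at 150 GeV, and hence in between. Above 150 GeV the origin is the global minimum, because all γ_i are positive. So for δ ≥ 0.86, any transition above 30 GeV has ξ > 1. Ref. [8] found sizeable shifts without a strong transition, and Eq. (18) limits how large these can be.

Finally consider Eq. (19) for ξ ≥ 1. At fixed T, raising ξ increases b and lowers the right-hand side, so it suffices to take ξ = 1. Positivity of a + cb/2 then requires T_c < 142 GeV, and maximising over T gives T²(a + cb/2) < (76 GeV)²A. For δ ≤ 0.09, the combination b/A − (3/2)δ(1/2 − ln c) decreases with T, so we may evaluate it at 142 GeV. The temperature then drops out:

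$$0.823-2.40\,\delta\le24\,\delta\,H(m_L/v)+\frac{145\ {\rm GeV}}{m_L}\sqrt\delta .\tag{20}$$

A strong transition with δ ≤ 0.02, 0.05 or 0.09 consequently needs a new scalar lighter than 90, 175 or 280 GeV, respectively.

## 9 Conclusions

We have determined the extremal shifts of the triple Higgs coupling that can accompany a transition driven by scalar loops. The smallest comes from degenerate fields without a bare mass, and the largest from the dimension-six limit. A small shift does not exclude a strong transition, but it forces a light scalar. In particular, the estimate m ≲ m_top of ref. [3] follows, for any number of fields and any positive couplings, from the single condition δ ≤ 0.05.

The bounds share the limitations of Eq. (2). Two-loop terms are absent, and these are known to be sizeable for coloured scalars [16]. Tree-level mixing with the Higgs and transitions through a phase with another condensate are not covered. New fermions can be included in a and b, but their contribution to the triple coupling may cancel δ [8]. Lastly, δ is defined at zero momentum and without wave function corrections, which must be added when comparing a light spectrum with collider data.
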